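\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\nh}{\widehat{\mathfrak n}}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}

\title[The principal $W$-algebra of type $D_4$ at level $-38/7$]
{A short proof of the structure theorem for the principal
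$W$-algebra of type $D_4$ at level $-38/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamovi\'c and Vukorepa proved that $\W=\W_{-38/7}(D_4,f_{\reg})$ is
$C_2$-cofinite and non-rational, that its Zhu algebra is
$\CC^{16}\times\CC[\varepsilon]/(\varepsilon^2)$, and that its
$C_2$-algebra has dimension $18$. We give a proof which can be checked
by hand. It requires no formula for any singular vector and no
classification of $L_{-14/3}(D_4)$-modules. The seventeen simple modules
and the logarithmic module are found below conformal weight six in the
tensor product of the vacuum module $L_{-14/3}(D_4)$ with the integrable
modules of level one. The relations in the $C_2$-algebra are then
recovered from the seventeen highest weights by interpolation.
\end{abstract}

\maketitle

\section{Introduction}

A $C_2$-cofinite vertex operator algebra has finitely many simple modules
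and satisfies a form of modular invariance \cite{Zhu,Mi}, but it need not
be rational. The standard non-rational examples are the triplet algebras
\cite{AM} and the even parts of the symplectic fermions \cite{Abe}.
Further examples have recently been found among simple affine
$W$-algebras, both principal \cite{AV2} and minimal \cite{ACKLS}.

This paper concerns the principal example. Let $\g=\mathfrak{so}_8(\CC)$,
and denote the universal principal $W$-algebra of level $-38/7$ and its
simple quotient by
\[
 U=\W^{-38/7}(\g,f_{\reg}),\qquad \W=\W_{-38/7}(\g,f_{\reg})=U/J.
\]
Its $C_2$-cofiniteness was predicted by Xie and Yan \cite{XY}, and its
simple and logarithmic modules by Xie \cite{Xie}. Adamovi\'c and Vukorepa
\cite{AV2} proved these predictions and determined the Zhu algebra $A(\W)$
and the $C_2$-algebra $R_\W$. As they note, $C_2$-cofiniteness alone can
also be deduced from \cite{ADS}.

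The proof in \cite{AV2} rests on two large calculations. The lower bound
for $\dim A(\W)$ uses a singular vector of weight six in $V^{-14/3}(\g)$,
given in a computer file, together with its Harish-Chandra polynomials and
their $405$ common zeros \cite{AV1}. The upper bound for $\dim R_\W$ uses
free-field formulas for the generators of $U$, for three singular vectors
of weight eight, and for their classes in $A(U)$. We show that both
calculations can be avoided.

\subsection*{Main results}

Let $W$ be the Weyl group. The simple highest-weight $U$-modules $S(\xi)$
are indexed by $\xi\in\CC^4/W$. In the normalization of
Section~\ref{sec:W}, the lowest conformal weight of $S(\xi)$ is
$((\xi\mid\xi)-126)/56$. We give a new proof of
\cite[Theorem~1.1]{AV2}.

\begin{theorem}\label{thm:main}
The vertex operator algebra $\W$ has the following properties.
\begin{enumerate}
\item It has central charge $-50$, it is $C_2$-cofinite, and it is not
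rational.
\item $A(\W)\cong\CC^{16}\times\CC[\varepsilon]/(\varepsilon^2)$ and
$\dim R_\W=18$.
\item Its irreducible modules are the seventeen modules $S(\xi)$ of
Table~\ref{tab:simple}. All of them are ordinary.
\item It has a grading-restricted generalized module whose lowest
generalized $L(0)$-eigenspace is a single Jordan block of size two with
eigenvalue $-2$.
\end{enumerate}
\end{theorem}

The results that we quote are general theorems, none of them specific to
this level: Zhu's theory, the basic properties of the Miura map, the coset
theorems of \cite{ACL,ACK}, and the determinant formulas of Kac and of
Kac--Kazhdan.

\subsection*{Outline of the proof}

Put $k=-14/3$, and let $F$ be the sum of the four simple integrable
$\gh$-modules of level one. By the coset theorem, $\W$ acts on
$L_k(\g)\otimes F$. The Jantzen sum formula shows that the maximal ideal
of $V^k(\g)$ starts in weight six (Section~\ref{sec:affine}). Below that
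weight we may therefore work in $V^k(\g)\otimes F$, where the level can be
varied. Each dominant weight $\mu$ with $(\mu\mid\mu)<12$ gives a
highest-weight vector which survives in $L_k(\g)\otimes F$, so
$S(3\rho-4\mu)$ is a $\W$-module (Section~\ref{sec:coset}). Two families
of highest-weight vectors meet at level $k$, and the derivative of their
difference generates the logarithmic module (Section~\ref{sec:log}). It
follows that $\dim A(\W)\geq18$ (Section~\ref{sec:simple}).

In Section~\ref{sec:C2} the same information about $V^k(\g)$ gives
$\dim J_8=3$. We do not compute the elements of $J_8$. Their classes in
$A(U)$ vanish at the seventeen highest weights, and these weights lie on a
few lines. This determines the image of $J_8$ in $R_U$, and a short
elimination gives $\dim R_\W\leq18$.

From \cite{AV2} we keep the use of the coset and the plan of comparing two
bounds. We also take from there the Virasoro argument in
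Proposition~\ref{prop:modx}, the density argument in
Remark~\ref{rem:labels}, and the use of the product $a_{(1)}b$ to obtain
further relations, which goes back to \cite{ALY}. Proofs of these steps
are included. For $\mathfrak{sl}_2$, the highest-weight vectors in the
coset decomposition were studied in \cite{BFT,HR}. That Jordan blocks
arise when two conformal weights collide is a familiar idea in conformal
field theory \cite{Ra,Ca}.

\section{Preliminaries}\label{sec:prelim}

We identify $\h$ and $\h^*$ with $\CC^4$, with orthonormal basis
$\epsilon_1,\dots,\epsilon_4$, and write $|\mu|^2=(\mu\mid\mu)$. The root
system is $\Phi=\{\pm\epsilon_i\pm\epsilon_j:i\neq j\}$, and $W$ consists
of the permutations with an even number of sign changes. We have
$\rho=(3,2,1,0)$ and
\[
 \omega_1=(1,0,0,0),\quad \omega_2=(1,1,0,0),\quad
 \omega_3=\tfrac12(1,1,1,-1),\quad \omega_4=\tfrac12(1,1,1,1).
\]
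Let $Q$, $P$ and $P_+$ be the root lattice, the weight lattice and the set
of dominant integral weights. We write $M(\lambda)$ for the Verma
$\g$-module and, if $\lambda\in P_+$, $E_\lambda$ for its simple quotient.
Every $E_\lambda$ is self-dual.

Let $\gh_{\geq0}$ and $\gh_{<0}$ be the spans of the modes $a(n)$,
$a\in\g$, with $n\geq0$ and $n<0$. Let $\nh_\pm$ be the positive and
negative parts in the triangular decomposition of $\gh$. A vector is
\emph{singular} if $\nh_+$ annihilates it. For a $\gh_{\geq0}$-module $E$,
the induced module of level $K$ is $\Ind^KE=\UU(\gh_{<0})\otimes E$. A
$\g$-module is regarded as a $\gh_{\geq0}$-module on which the positive
modes vanish; the grading of $\UU(\gh_{<0})$ is then called \emph{depth}.
The Weyl module is $V^K(\lambda)=\Ind^KE_\lambda$, and $V^K(\g)=V^K(0)$
has simple quotient $L_K(\g)$. On a singular vector of weight $\lambda$
the Sugawara operator $L^K(0)$ acts by
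\[
 \Delta_K(\lambda)=\frac{(\lambda\mid\lambda+2\rho)}{2(K+6)}.
\]

Put $F=L_1(0)\oplus L_1(\omega_1)\oplus L_1(\omega_3)\oplus
L_1(\omega_4)$, and let $F_d$ be its subspace of conformal weight $d$. By
\cite[Chapter~12]{Kac},
\[
 \ch L_1(\nu)=\sum_{\mu\in\nu+Q}e^\mu q^{|\mu|^2/2}
 \prod_{n\geq1}(1-q^n)^{-4}.
\]
If $\mu\in P_+$, then $|\mu+\alpha|>|\mu|$ for all positive roots
$\alpha$. Hence
\begin{equation}\label{eq:F}
 [F_d:E_\mu]=0\quad\text{for }d<|\mu|^2/2,\qquad
 [F_d:E_\mu]=1\quad\text{for }d=|\mu|^2/2.
\end{equation}
For a $\g$-module $E$ we have the tensor identity
\begin{equation}\label{eq:tensor}
 (\Ind^KE)\otimes L_1(\nu)\cong\Ind^{K+1}(E\otimes L_1(\nu)).
\end{equation}
Thus the submodules generated by $E\otimes L_1(\nu)_{\leq d}$ form a
filtration with quotients $\Ind^{K+1}(E\otimes L_1(\nu)_d)$.

For a vertex operator algebra $V$ and $a\in V$, we denote the classes of
$a$ in $A(V)$ and in $R_V=V/C_2(V)$ by $[a]$ and $\bar a$. The
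degree-preserving mode of $a$ is $o(a)$.

\subsection{The principal \texorpdfstring{$W$}{W}-algebra of type
\texorpdfstring{$D_4$}{D4}}\label{sec:W}

We recall the following facts from \cite{Ara} and
\cite[Sections~5 and~6]{ACL}. The algebra $U$ is freely generated by
$\omega$ and three vectors of weights $4,4,6$. The Miura map embeds it in
the Heisenberg vertex algebra $\mathcal H$ with
$[b_i(m),b_j(n)]=28m\delta_{ij}\delta_{m+n,0}$, $1\leq i,j\leq4$, and
commutes with the diagram automorphisms. It identifies each of
$A(U)$ and $R_U$ with
\[
 \CC[\xi_1,\dots,\xi_4]^W=\CC[x,y,z,t].
\]
Here $\xi_i=[b_i]+3\rho_i$ in the first case and $\xi_i=\bar b_i$ in the
second, $z=\xi_1\xi_2\xi_3\xi_4$, and $x,y,t$ are the first three
elementary symmetric functions of $\xi_1^2,\dots,\xi_4^2$. For $a\in U_n$,
the polynomial $[a]$ has degree at most $n$ in the $\xi_i$, and its
component of degree $n$ is $\bar a$, since this holds for the monomials
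in $\mathcal H$. In particular, $[\omega]=(x-126)/56$ and
$\bar\omega=x/56$.

Evaluation at $\xi\in\CC^4$ is a character of $A(U)$, and $S(\xi)$ denotes
the corresponding simple $U$-module. The character denoted by
$\chi_\lambda$ in \cite{ACL} is, at this level, evaluation at
$7\lambda+3\rho$.

We use two diagram involutions: the map $\iota$ which changes the sign of
$\xi_4$, and
\[
 \sigma(\xi)=\tfrac12(\xi_1+\xi_2+\xi_3+\xi_4,\ \xi_1+\xi_2-\xi_3-\xi_4,\
 \xi_1-\xi_2+\xi_3-\xi_4,\ \xi_1-\xi_2-\xi_3+\xi_4).
\]
They fix $x$. Multiplying the four coordinates gives $\sigma(z)$, and then
$\sigma^2=1$ gives $\sigma(y)$:
\begin{equation}\label{eq:sigma}
 16\,\sigma(z)=x^2-4y+8z,\qquad 8\,\sigma(y)=3x^2-4y-24z.
\end{equation}
Finally, put
$B(f,g)=\sum_i(\partial f/\partial\xi_i)(\partial g/\partial\xi_i)$. Then
\begin{equation}\label{eq:B}
\begin{gathered}
 B(y,x)=8y,\qquad B(y,y)=4xy+12t,\qquad B(y,z)=6xz,\\
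 B(z,z)=t,\qquad B(z,t)=4yz.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:stable}
Let $I$ be the image of $J$ in $R_U$, so that $R_\W=R_U/I$. Then $J$ and
$I$ are stable under $\iota$ and $\sigma$, and $B(R_U,I)\subseteq I$.
\end{lemma}

\begin{proof}
The first assertion holds because $J$ is the unique maximal graded ideal.
For the second it is enough to show that
$\overline{a_{(1)}b}=28B(\bar a,\bar b)$ in $R_{\mathcal H}$. The space
$C_2(\mathcal H)$ is spanned by the monomials with fewer factors than
their weight. Let $a,b$ be monomials of weights $m,n$. Every term in the
Wick expansion of $a_{(1)}b$ has weight $m+n-2$ and involves at least one
contraction. It can lie outside $C_2(\mathcal H)$ only if $a$ and $b$ do
and there is exactly one contraction. These terms add up to
$28B(\bar a,\bar b)$.
\end{proof}

\section{Weyl modules at levels \texorpdfstring{$-14/3$ and $-11/3$}
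{-14/3 and -11/3}}\label{sec:affine}

In this section we locate the first singular vectors in two Weyl modules.
For $\lambda\in P$ put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and
$\mathcal E(\lambda)=\sum_{w\in W}\det(w)\ch M(w\cdot\lambda)$. Thus
$\mathcal E(\lambda)=0$ if $\lambda+\rho$ is orthogonal to a root, and
$\mathcal E(w\cdot\lambda)=\det(w)\ch E_\lambda$ for $\lambda\in P_+$.
The next lemma is the affine form of Jantzen's sum formula \cite{Ja}; the
vacuum case is treated in \cite{GK}. The variable $q$ records depth.

\begin{lemma}\label{lem:sum}
Let $K_0\neq-6$ and $\lambda\in P_+$. There are graded submodules
$N^1\supseteq N^2\supseteq\cdots$ of $V^{K_0}(\lambda)$ such that $N^1$ is
the maximal proper submodule and
\[
 \sum_{i\geq1}\ch N^i
 =\ch\UU(\gh_{<0})\sum_{\beta,m,r}q^{mr}\,\mathcal E(\lambda+r\beta).
\]
The sum is over $\beta\in\Phi$ and integers $m,r\geq1$ with
$r=m(K_0+6)-(\lambda+\rho\mid\beta)$.
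\end{lemma}

\begin{proof}
Take the Jantzen filtration obtained by varying the level. The coefficient
of $q^ne^\eta$ on the left is the order of vanishing at $K_0$ of the
determinant of the contravariant form in depth $n$ and weight $\eta$.

Let $\{X_i\}$ be a basis of weight vectors of $\UU(\gh_{<0})$ in depth
$n$, and let $X\mapsto X^{\mathsf T}$ be the Chevalley anti-involution. For
a $\g$-module $E$ in category $\mathcal O$, let $D_E(K)$ be the
determinant, in weight $\eta$, of the operator
$X_j\otimes e\mapsto\sum_iX_i\otimes X_i^{\mathsf T}X_je$, where
$X_i^{\mathsf T}X_je\in E$ is computed in $\Ind^KE$. The operator is
natural in $E$, so $D_E$ is multiplicative in short exact sequences. For a
highest-weight module $E$, the determinant of the contravariant form on
$\Ind^KE$ is $D_E(K)$ times a factor independent of $K$.

The function $D_{M(\nu)}(K)$ is polynomial in $\nu$ and $K$. By the
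Kac--Kazhdan formula \cite{KK}, it is therefore the product of a
polynomial in $\nu$, a power of $K+6$, and the factors
\[
 m(K+6)-(\nu+\rho\mid\beta)-r\qquad(\beta\in\Phi,\ m,r\geq1).
\]
The exponent of such a factor is the coefficient of $q^ne^\eta$ in
$q^{mr}\ch\UU(\gh_{<0})\ch M(\nu+r\beta)$. Moreover,
$D_{M(\nu)}(K)\neq0$ for $\nu\in P$ and $K\notin\QQ$. Otherwise
$\Ind^KM(\nu)$ would contain a nonzero singular vector of some weight
$\nu'\in P$ and depth $n'>0$, whereas
$\Delta_K(\nu')-\Delta_K(\nu)=n'$ forces $K\in\QQ$. The BGG resolution now
gives $D_{E_\lambda}=\prod_wD_{M(w\cdot\lambda)}^{\det(w)}$. Take orders
at $K_0$ and replace $\beta$ by $w\beta$ in the term indexed by $w$.
\end{proof}

For the rest of the paper we fix
\[
 k=-\tfrac{14}3,\qquad \mu_0=(2,1,0,0),\qquad \mu_1=(3,1,1,0),
\]
and let $N$ be the maximal ideal of $V^k(\g)$. Part (1) below is a special
case of \cite[Theorem~1.2]{JS}; see also \cite{AV1}.

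\begin{proposition}\label{prop:Weyl}
\leavevmode
\begin{enumerate}
\item $N_n=0$ for $n<6$, and
$N_6\cong E_{2\omega_1}\oplus E_{2\omega_3}\oplus E_{2\omega_4}$.
\item The natural map $\Ind^kN_6\to N$ is bijective in conformal weights
at most eight.
\item $V^{k+1}(\mu_0)$ contains a nonzero singular vector of weight
$\mu_1$ and depth three.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma~\ref{lem:sum} with $\lambda=0$ and $K_0+6=4/3$. Then $3$
divides $m$. The pairs $(m,r)$ with $mr\leq6$ are $(3,1)$, $(3,2)$ and
$(6,1)$, and they require $(\rho\mid\beta)=3$, $2$ and $7$, respectively.
The value $7$ does not occur. In the first case $\rho+\beta$ is
$(4,2,1,\pm1)$ or $(3,3,2,0)$, so $\mathcal E(\beta)=0$. In the second
case $\rho+2\beta$ is $(5,2,-1,0)$ or $(3,4,1,\pm2)$. Elements of $W$ of
determinant one carry these vectors to $(5,2,1,0)$ and $(4,3,2,\pm1)$,
that is, to the $\rho+2\omega_i$ with $i=1,3,4$. The sum in depth six is
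thus multiplicity-free, so only $N^1=N$ contributes to it.

(2) The kernel and the cokernel are graded by $L^k(0)$ and vanish in
conformal weights at most six. If one of them is nonzero, its lowest
conformal weight is an integer of the form
$\Delta_k(\lambda)=\frac38(\lambda\mid\lambda+2\rho)$ with $\lambda\in Q$.
It is divisible by three, hence at least nine.

(3) Now $K_0+6=7/3$ and $\mu_0+\rho=(5,3,1,0)$. A term with $mr\leq3$ has
$(m,r)=(3,1)$ and $(\mu_0+\rho\mid\beta)=6$. The only such root is
$\beta=\epsilon_1+\epsilon_3$, and $\mu_0+\beta=\mu_1$. Hence the maximal
submodule starts in depth three with $E_{\mu_1}$.
\end{proof}

\section{Coset realization and highest-weight vectors}\label{sec:coset}

We state the coset theorems and use them to construct highest-weight
vectors which depend holomorphically on the level. For
$K+6\notin\QQ_{\leq0}$ put
\[
 \kappa=\frac{K+6}{K+7},\qquad U^K=\W^{\kappa-6}(\g,f_{\reg}),
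\]
so that $U^k=U$. Let $\mathbf L(\chi_\lambda)$ be the simple $U^K$-module
with highest weight $\chi_\lambda$. The action of $\gh$ on tensor products
is always the diagonal one.

\begin{theorem}[\cite{ACL,ACK}]\label{thm:coset}
Let $K+6\notin\QQ_{\leq0}$.
\begin{enumerate}
\item $U^K\cong(V^K(\g)\otimes L_1(\g))^{\gh_{\geq0}}$ as conformal vertex
algebras. This isomorphism and the Miura map are specializations of maps
defined over the ring of rational functions of $K$ regular for
$K+6\notin\QQ_{\leq0}$.
\item If $K\notin\QQ$ and $\lambda\in P_+$, then
$V^K(\lambda)\otimes F\cong\bigoplus_{\mu\in P_+}
V^{K+1}(\mu)\otimes\mathbf L(\chi_{\lambda-\kappa\mu})$.
\item For $M$ in the Kazhdan--Lusztig category of level $K+1$, the space
$M^{\gh_{\geq0}}$ is the generalized kernel of $L^{K+1}(0)$. In
particular, it is an exact functor of $M$.
\item The image of $U^K$ in $L_K(\g)\otimes L_1(\g)$ is its simple
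quotient.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are Theorem~8.7, Main Theorem~3(2) and Lemma~2.1 of
\cite{ACL}, and part (4) is \cite[Theorem~4.3]{ACK}. It follows that
$L_k(\g)\otimes F$ is a weak $\W$-module and that
\begin{equation}\label{eq:J}
 J=(N\otimes L_1(\g))^{\gh_{\geq0}}.
\end{equation}
The central charge of $\W$ is
\begin{equation}\label{eq:c}
 \frac{28k}{k+6}+4-\frac{28(k+1)}{k+7}=-50.
\end{equation}

By the \emph{degree} on $M_K=V^K(\g)\otimes F$ we mean the total conformal
weight. The operator $L(0)$ of $U^K$ is the degree minus $L^{K+1}(0)$. A
\emph{highest-weight vector} for $U^K$ is a homogeneous vector which is
annihilated by all modes that lower the degree and is an eigenvector of
all $o(a)$. By Proposition~\ref{prop:Weyl}(1),
\begin{equation}\label{eq:low}
 M_k\longrightarrow L_k(\g)\otimes F
 \quad\text{is bijective in degrees less than six.}
\end{equation}
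We identify all $M_K$ with the vector space $\UU(\gh_{<0})\otimes F$. The
action of $\nh_-$ is then independent of $K$.

\begin{proposition}\label{prop:vectors}
Let $\mu\in P_+$ and $|\mu|^2<12$. For $K$ near $k$, the singular vectors
of weight $\mu$ and degree $|\mu|^2/2$ in $M_K$ form a line, spanned by a
vector $v_\mu(K)$ which is holomorphic in $K$. This is a highest-weight
vector for $U^K$ with character $\chi_{-\kappa\mu}$. In particular,
$S(3\rho-4\mu)$ is a $\W$-module.
\end{proposition}

\begin{proof}
The tensor product of the contravariant forms on $V^K(\g)$ and $F$ is
contravariant and polynomial in $K$. By \eqref{eq:low}, it is
nondegenerate in degrees less than six at $K=k$, and hence for $K$ near
$k$. In these degrees the singular vectors form the orthogonal complement
of the fixed subspace $\nh_-M_K$. By \eqref{eq:tensor},
$M_K/\nh_-M_K\cong F/\n_-F$. So \eqref{eq:F} shows that the singular
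vectors of weight $\mu$ vanish in degrees less than $|\mu|^2/2$, and that
in degree $|\mu|^2/2$ they form the orthogonal complement of a fixed
hyperplane of the weight space. This gives $v_\mu(K)$.

Since $U^K$ commutes with $\gh$, it preserves the space of all singular
vectors of weight $\mu$. The component of lowest degree in this space is
$\CC v_\mu(K)$, so $v_\mu(K)$ is a highest-weight vector. For
$K\notin\QQ$ the Weyl modules are simple, and the space is
$\mathbf L(\chi_{-\kappa\mu})$ by Theorem~\ref{thm:coset}(2). By
Theorem~\ref{thm:coset}(1) and continuity, the character is
$\chi_{-\kappa\mu}$ for all $K$ near $k$. At $K=k$ we have $\kappa=4/7$,
and this is evaluation at $3\rho-4\mu$. It factors through $A(\W)$ because
$v_\mu(k)$ has nonzero image in $L_k(\g)\otimes F$ by \eqref{eq:low}.
\end{proof}

\section{A logarithmic \texorpdfstring{$\W$}{W}-module}\label{sec:log}

Proposition~\ref{prop:vectors} applies to $\mu_0$ and $\mu_1$ and gives
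vectors of degrees $5/2$ and $11/2$. We show that at level $k$ the second
is a descendant of the first. Choose $X\in\UU(\nh_-)$, of weight
$\mu_1-\mu_0$ and depth three, which sends the highest-weight vector of
$V^{k+1}(\mu_0)$ to the singular vector in
Proposition~\ref{prop:Weyl}(3).

\begin{lemma}\label{lem:collision}
After rescaling $X$, we have $Xv_{\mu_0}(k)=v_{\mu_1}(k)$.
\end{lemma}

\begin{proof}
The $\gh$-module generated by $v_{\mu_0}(k)$ is a quotient of
$V^{k+1}(\mu_0)$. Hence $Xv_{\mu_0}(k)$ is singular of weight $\mu_1$ and
degree $11/2$. By Proposition~\ref{prop:vectors}, we need only show that
it is nonzero.

Let $M'\subset M''$ be the submodules of $V^k(\g)\otimes L_1(\omega_1)$
generated by $\one\otimes L_1(\omega_1)_{\leq d}$ for $d=3/2$ and $d=5/2$.
Then $v_{\mu_0}(k)\in M''$. By \eqref{eq:F} and \eqref{eq:tensor}, $M'$ is
filtered by Weyl modules with highest weights $(1,0,0,0)$ and $(1,1,1,0)$.
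The eigenvalues of $L^{k+1}(0)$ on its component of degree $5/2$ are
therefore of the form $\frac32+j$ or $\frac{45}{14}+j$ with
$j\in\{1,2\}$. None of them equals $\Delta_{k+1}(\mu_0)=\frac92$. Thus
$v_{\mu_0}(k)$ has nonzero image in depth zero of
$M''/M'=\Ind^{k+1}L_1(\omega_1)_{5/2}$. This image generates a copy of
$V^{k+1}(\mu_0)$, so $X$ does not annihilate it.
\end{proof}

Put $v(K)=v_{\mu_1}(K)$ and $\tilde v(K)=Xv_{\mu_0}(K)$, and define
\[
 v=v(k)=\tilde v(k),\qquad
 w=\lim_{K\to k}\frac{\tilde v(K)-v(K)}{K-k}.
\]
These vectors have degree $11/2$. By \eqref{eq:low} we may regard them as
elements of $L_k(\g)\otimes F$, and $v\neq0$.

\begin{theorem}\label{thm:log}
The $\W$-submodule $\mathcal C\subset L_k(\g)\otimes F$ generated by $w$
is a grading-restricted generalized module. Its lowest generalized
$L(0)$-eigenspace is $\CC v\oplus\CC w$, and
\begin{equation}\label{eq:Jordan}
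 (L(0)+2)v=0,\qquad (L(0)+2)w=-\tfrac97v.
\end{equation}
\end{theorem}

\begin{proof}
Both $v(K)$ and $\tilde v(K)$ are highest-weight vectors for $U^K$, since
$X$ commutes with $U^K$. Let $a\in U$ be homogeneous, and extend it by
Theorem~\ref{thm:coset}(1) to a holomorphic family $a(K)\in U^K$ of the
same weight. The modes of $a(K)$ which lower the degree annihilate
$\tilde v(K)-v(K)$, so those of $a$ annihilate $w$. If $\theta(K)$ and
$\tilde\theta(K)$ are the eigenvalues of $o(a(K))$ on $v(K)$ and
$\tilde v(K)$, then
\[
 \bigl(o(a(K))-\tilde\theta(K)\bigr)\bigl(\tilde v(K)-v(K)\bigr)
 =\bigl(\tilde\theta(K)-\theta(K)\bigr)v(K).
\]
We have $\tilde\theta(k)=\theta(k)$. Dividing by $K-k$ and passing to the
limit gives
\begin{equation}\label{eq:zero-modes}
 o(a)v=\theta(k)v,\qquad
 o(a)w=\theta(k)w+(\tilde\theta-\theta)'(k)\,v.
\end{equation}
For the conformal vector,
\[
 \tilde\theta(K)=\frac52-\frac{21}{2(K+7)},\qquad
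 \theta(K)=\frac{11}2-\frac{35}{2(K+7)}.
\]
Since $k+7=7/3$, we obtain \eqref{eq:Jordan}. In particular, $v$ and $w$
are linearly independent and $v\in\mathcal C$.

The module $\mathcal C$ is spanned by the vectors $a_{(n)}w$. Hence it is
graded by degree, its lowest degree is $11/2$, and its component of that
degree is $\CC v\oplus\CC w$. The component of degree $11/2+n$ is
finite-dimensional, as it is in $L_k(\g)\otimes F$. By \eqref{eq:Jordan},
$(L(0)+2-n)^2$ annihilates it.
\end{proof}

\section{Simple \texorpdfstring{$\W$}{W}-modules}\label{sec:simple}

Table~\ref{tab:simple} lists seventeen dominant weights $\mu$, all with
$|\mu|^2\leq10$. The vectors $\xi=3\rho-4\mu$ lie in distinct $W$-orbits,
as one sees from the absolute values and the product of their coordinates.
By Proposition~\ref{prop:vectors}, they give seventeen pairwise
nonisomorphic simple $\W$-modules.

\begin{table}[htbp]
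\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$\mu$ & $\xi=3\rho-4\mu$ & $h$ & $\lambda$\\ \hline
$0$ & $(9,6,3,0)$ & $0$ & $0$\\
$\omega_1$ & $(5,6,3,0)$ & $-1$ & $-\frac43\omega_1$\\
$2\omega_1$ & $(1,6,3,0)$ & $-10/7$ & $-\frac83\omega_1$\\
$3\omega_1$ & $(-3,6,3,0)$ & $-9/7$ & $-\omega_2$\\ \hline
$\omega_2$ & $(5,2,3,0)$ & $-11/7$ & $-\frac43\omega_2$\\
$\omega_1+\omega_2$ & $(1,2,3,0)$ & $-2$ & $-\frac73\omega_2$\\
$2\omega_1+\omega_2$ & $(-3,2,3,0)$ & $-13/7$
 & $-\frac23\omega_1-\frac43\omega_2$\\ \hline
$\omega_3+\omega_4$ & $(5,2,-1,0)$ & $-12/7$
 & $-\frac43(\omega_3+\omega_4)$\\
$\omega_1+\omega_3+\omega_4$ & $(1,2,-1,0)$ & $-15/7$
 & $-\frac23\omega_1-\frac53\omega_2-\frac23\omega_3$\\ \hline
$\omega_\pm$ & $(7,4,1,\pm2)$ & $-1$ & $-\frac43\omega_\pm$\\
$\omega_1+\omega_\pm$ & $(3,4,1,\pm2)$ & $-12/7$
 & $-\frac43(\omega_1+\omega_\pm)$\\
$2\omega_1+\omega_\pm$ & $(-1,4,1,\pm2)$ & $-13/7$
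 & $-\frac43\omega_2-\frac23\omega_\mp$\\
$2\omega_\pm$ & $(5,2,-1,\pm4)$ & $-10/7$ & $-\frac83\omega_\pm$
\end{tabular}
\medskip
\caption{The modules $S(\xi)$ and their lowest conformal weights $h$. Here
$\omega_+=\omega_3$ and $\omega_-=\omega_4$, so each of the last four rows
stands for two modules. The last column gives the labels used in
\cite{AV2}.}
\label{tab:simple}
\end{table}

\begin{remark}\label{rem:labels}
In \cite{AV2} the module labelled by $\lambda$ is the simple quotient of
the module generated by $m_\lambda\otimes\one$, where $m_\lambda$ is an
affine highest-weight vector of weight $\lambda$ and level $k$. To compare
the two lists, let $\lambda\in\h^*$ and $K$ vary. The vector
$m_\lambda\otimes\one$ spans its weight space in the lowest degree, so it
is a highest-weight vector for $U^K$. Its character is polynomial in
$\lambda$ and continuous in $K$. By Theorem~\ref{thm:coset}(2), it equals
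$\chi_{(1-\kappa)\lambda}$ for $\lambda\in P_+$ and $K\notin\QQ$, and by
density it does so always. The module labelled by $\lambda$ is therefore
$S(3(\lambda+\rho))$. In each row of Table~\ref{tab:simple} we have
$3(\lambda+\rho)\in W\xi$.
\end{remark}

\begin{proposition}\label{prop:lower}
The algebra $\CC^{16}\times\CC[\varepsilon]/(\varepsilon^2)$ is a quotient
of $A(\W)$.
\end{proposition}

\begin{proof}
Define an operator $\varepsilon$ on $\CC v\oplus\CC w$ by
$\varepsilon w=v$ and $\varepsilon v=0$. By \eqref{eq:zero-modes} and
\eqref{eq:Jordan}, the image of $A(\W)$ in the endomorphisms of this space
is $\CC[\varepsilon]/(\varepsilon^2)$. The kernel lies in only one maximal
ideal, and $[\omega]$ takes the value $-2$ there. It is thus comaximal
with the sixteen distinct maximal ideals given by the entries of
Table~\ref{tab:simple} with $h\neq-2$. Now apply the Chinese remainder
theorem.
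\end{proof}

\section{\texorpdfstring{The Zhu algebra and the $C_2$-algebra of $\W$}
{The Zhu algebra and the C2-algebra of W}}\label{sec:C2}

It remains to prove that $\dim R_\W\leq18$. We first count the relations
of weight eight and then identify them by means of
Table~\ref{tab:simple}.

\subsection{Singular vectors of conformal weight eight}

\begin{proposition}\label{prop:J8}
We have $J_n=0$ for $n<8$, and $\dim J_8=3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Weyl}, in weights at most eight we may replace
$N$ by $\Ind^kN_6$ in \eqref{eq:J}. By \eqref{eq:tensor}, the resulting
tensor product is filtered by the modules
$\Ind^{k+1}(N_6\otimes L_1(\g)_m)$, $m\geq0$, which start in degree $6+m$.
Since $\Delta_{k+1}(\lambda)>0$ for $0\neq\lambda\in P_+$,
Theorem~\ref{thm:coset}(3) gives
\[
 J_{6+m}\cong(N_6\otimes L_1(\g)_m)^{\g}\qquad(m\leq2).
\]
For $i=1,3,4$ we have $2\omega_i\in Q$ and $|2\omega_i|^2/2=2$. The
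assertion follows from \eqref{eq:F}.
\end{proof}

\begin{proposition}\label{prop:modx}
The map $s\mapsto\bar s$ induces an isomorphism
\[
 J_8\longrightarrow(R_U/xR_U)_8=\CC y^2\oplus\CC yz\oplus\CC z^2.
\]
\end{proposition}

\begin{proof}
Let $T=\sum_{n\geq1}L(-n)U_{8-n}$. Write the PBW monomials of $U$ with the
Virasoro modes on the left. All monomials of weight eight lie in $T$,
except possibly the three normally ordered products of two generators of
weight four. Hence $\dim U_8/T\leq3$.

We claim that $J_8\cap T=0$. The Virasoro module generated by $U_{\leq7}$
contains $T$ and has a finite filtration by highest-weight modules with
highest weights in $\{0,\dots,7\}$. By Proposition~\ref{prop:J8}, the
elements of $J_8$ are primary. It is therefore enough to show that the
Virasoro Verma modules with $c=-50$ and $h\in\{0,\dots,7\}$ have no simple
subquotient of highest weight eight. The zeros of the Kac determinant
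\cite{KR} are
\[
 h_{r,s}=\tfrac14\bigl((r^2-1)\tau+(s^2-1)\tau^{-1}\bigr)-\tfrac12(rs-1),
 \qquad \tau+\tau^{-1}=\tfrac{13-c}6=\tfrac{21}2,
\]
with $r,s\geq1$. As $\tau$ is irrational, the rational zeros are
$h_{r,r}=\frac{17}8(r^2-1)=0,\frac{51}8,17,\dots$. So the Verma modules
with $1\leq h\leq7$ are simple. For $h=0$ only the factor $h-h_{1,1}$
vanishes, and the maximal submodule is the Verma module with $h=1$. This
proves the claim.

Since $\dim J_8=3$, we obtain $U_8=J_8\oplus T$. The image of $T$ in $R_U$
lies in $xR_U$. The map in the statement is therefore surjective, and both
spaces have dimension three.
\end{proof}

\subsection{\texorpdfstring{Structure of $A(\W)$ and $R_\W$}
{Structure of A(W) and R(W)}}

\begin{proposition}\label{prop:relations}
The ideal $I$ contains
\[
 f_1=yz,\qquad f_2=3x^4-16x^2y+16y^2-192z^2,\qquad f_3=8xt-y^2+28z^2.
\]
\end{proposition}

\begin{proof}
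For $s\in J_8$, the polynomial $[s]$ vanishes on the seventeen orbits of
Table~\ref{tab:simple}. We restrict it to lines on which
$(\xi_2,\xi_3,\xi_4)$ is constant. Put $u=\xi_1^2$, and let $e_1,e_2,e_3$
be the elementary symmetric functions of $\xi_2^2,\xi_3^2,\xi_4^2$. Then
\[
 x=u+e_1,\qquad y=e_1u+e_2,\qquad t=e_2u+e_3,\qquad z^2=e_3u.
\]
Table~\ref{tab:simple} provides the following zeros of $[s]$.
\[
\begin{array}{c|c|ccc}
 (\xi_2,\xi_3,\xi_4)&\xi_1&e_1&e_2&e_3\\ \hline
 (2,1,0)&1,3,5&5&4&0\\
 (3,2,0)&1,3,5&13&36&0\\
 (4,2,1)&1,3,5,7&21&84&64\\
 (6,3,0)&1,3,5,9&45&324&0
\end{array}
\]
The involution $\iota$ fixes $x,y,t$ and sends $z$ to $-z$. By
Proposition~\ref{prop:modx}, the odd and even parts of $J_8$ have
dimensions one and two, and $\bar s\neq0$ whenever $s\neq0$.

Let $s\neq0$ be odd. Then $[s]=z(c_1y+c_2x^2+c_3x+c_4)$. On the third line
the second factor is a polynomial in $u$ of degree at most two with four
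zeros. Its coefficient of $u^2$ is $c_2$, so $c_2=0$ and $\bar s=c_1yz$.
Thus $f_1\in I$. By \eqref{eq:sigma}, $128\,\sigma(f_1)=f_2+64f_1$, and
Lemma~\ref{lem:stable} gives $f_2\in I$.

Now choose an even $s\neq0$ such that $x^4$ does not occur in $[s]$. We
can write
\[
 [s]=a_1xt+a_2y^2+a_3z^2+a_4x^2y+a_5x^3+g,\qquad
 g\in\operatorname{span}\{xy,x^2,t,y,x,1\}.
\]
On each line this is a polynomial in $u$ of degree at most three, whose
coefficient of $u^3$ is $a_4e_1+a_5$. On the last two lines it has four
zeros. Hence $a_4=a_5=0$. The degree is then at most two, so $[s]$
vanishes identically on all four lines. Regard $e_1,e_2,e_3$ as functions
on the set of these lines. The coefficients of $u^2$ and $u$ give
\begin{align}
 a_1e_2+a_2e_1^2&\in\operatorname{span}\{1,e_1\},\label{eq:u2}\\
 (a_1+a_3)e_3+(a_1+2a_2)e_1e_2
 &\in\operatorname{span}\{1,e_1,e_1^2,e_2\}.\label{eq:u1}
\end{align}
Summation over the four lines with coefficients $1,-2,1,0$ annihilates
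$1$ and $e_1$, and turns \eqref{eq:u2} into
\[
 16a_1+128a_2=0.
\]
Summation with coefficients $-6,15,-10,1$ annihilates $1,e_1,e_1^2,e_2$,
and turns \eqref{eq:u1} into
\[
 -640(a_1+a_3)+3840(a_1+2a_2)=0.
\]
So $(a_1,a_2,a_3)$ is a multiple of $(8,-1,28)$. Since $\bar s\neq0$, we
conclude that $f_3\in I$.
\end{proof}

\begin{proposition}\label{prop:upper}
Put $y'=x^2-4y$ and $t'=30t-5xy+x^3$. The $\CC[x]$-module $R_\W$ is
generated by $1,z,y',t'$, and
\[
 x^8=x^4z=x^4y'=x^2t'=0\quad\text{in }R_\W.
\]
In particular, $\dim R_\W\leq8+4+4+2=18$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable} and \eqref{eq:B}, the ideal $I$ contains in turn
\[
 B(z,yz)=yt+6xz^2,\qquad B(y,yz)=10xyz+12zt,\qquad B(z,zt)=t^2+4yz^2.
\]
Together with Proposition~\ref{prop:relations}, this gives in $R_\W$
\begin{equation}\label{eq:rels}
\begin{gathered}
 yz=zt=t^2=0,\qquad yt=-6xz^2,\qquad y^2=8xt+28z^2,\\
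 3x^4-16x^2y+128xt+256z^2=0,
\end{gathered}
\end{equation}
where the last relation is $f_2+16f_3=0$. Every product of two of $y,z,t$
thus lies in $xR_\W$. Since $R_\W$ is graded, it is generated over
$\CC[x]$ by $1,z,y,t$, and hence by $1,z,y',t'$.

Multiplying the formula for $y^2$ by $z$ gives $z^3=0$. Multiplying the
last relation in \eqref{eq:rels} by $z$ then gives $x^4z=0$. Applying
$\sigma$ and using \eqref{eq:sigma}, we obtain $x^4y'=0$.

Next, by \eqref{eq:B} and \eqref{eq:rels},
\[
 0=\tfrac1{32}B(y,f_2)=x^3y-4xy^2-6x^2t+12yt-72xz^2
 =x^3y-38x^2t-256xz^2.
\]
Adding $x$ times the last relation in \eqref{eq:rels} gives $3x^2t'=0$.

Finally, use $x^4z=0$ and $x^4y=x^6/4$. The relation $x^4f_3=0$ becomes
$128x^5t=x^8$, while $x^5t'=0$ becomes $120x^5t=x^8$. Hence $x^8=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The central charge was computed in \eqref{eq:c}, and
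Proposition~\ref{prop:upper} shows that $\W$ is $C_2$-cofinite. For every
vertex operator algebra $V$ one has $\dim A(V)\leq\dim R_V$
\cite[Proposition~3.3]{ALY}. Propositions~\ref{prop:lower}
and~\ref{prop:upper} therefore give
\[
 18\leq\dim A(\W)\leq\dim R_\W\leq18,
\]
which proves (2). A rational vertex operator algebra has a semisimple Zhu
algebra \cite{Zhu,DLM}, so (1) follows. By $C_2$-cofiniteness, every
irreducible weak $\W$-module is ordinary \cite{ABD}. Such modules
correspond bijectively to the simple $A(\W)$-modules \cite{Zhu}, and by
(2) there are seventeen of these. This proves (3). Part (4) is
Theorem~\ref{thm:log}.
\end{proof}

\begin{remark}
The eighteen spanning elements given by Proposition~\ref{prop:upper} must
form a basis of $R_\W$. We thus also recover the Hilbert series
$1+q^2+3q^4+4q^6+4q^8+3q^{10}+q^{12}+q^{14}$ obtained in \cite{AV2}.
\end{remark}

\end{document}
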